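\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^2}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bl}{\bar\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\dd}{\mathsf d}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Parabolic-parabolic Keller--Segel system after blowup]
{Global-in-time continuation after blowup\\ for the parabolic-parabolic Keller--Segel system\\ with arbitrary mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Solutions of the two-dimensional parabolic-parabolic Keller--Segel system may blow up when their mass exceeds $8\pi$. We continue them for all times, as limits of solutions with slightly nonlinear diffusion. The mass and the relaxation time are arbitrary, and no symmetry is assumed. The continuation is a weakly continuous family of measures, smooth except for finitely many atoms at each time. In contrast with the parabolic-elliptic model, the atoms do not move. Those heavier than $8\pi$ are confined, for almost every time, to finitely many points which remain singular forever.

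\bigskip
\noindent{\bf Key words and phrases:} chemotaxis, parabolic-parabolic Keller--Segel model, continuation after blowup, Dirac masses

\noindent{\bf 2020 Mathematics Subject Classification:} 35Q92, 35B44, 35K40.
\end{abstract}
\maketitle

\section{Introduction}

We study the doubly parabolic Keller--Segel system
\begin{align}
u_t&=\nabla\cdot(\nabla u-u\nabla v),\label{pop}\\
\tau v_t&=\Delta v+u,\label{ch}
\end{align}
on the torus $\T=\R^2/\mathbb Z^2$. Here $u$ is the density of cells, $v$ is the concentration of the attractant which they emit, and $\tau>0$ is its relaxation time. The initial data
\be
u(\cdot,0)=u_0>0,\qquad v(\cdot,0)=v_0\ge0\label{ini}
\ee
are smooth. The mass $M=\int u\,dx$ is conserved.

On the plane, solutions with $M\le8\pi$ are global \cite{CC,M13,H}. Biler, Guerra and Karch \cite{BGK} proved that a datum of any mass generates a global solution if $v_0=0$ and $\tau$ is large in terms of that datum. When $\tau$ is given, however, large mass can produce blowup in finite time \cite{HV,MW,M20}; see also \cite{MLL}. A Dirac mass of size at least $8\pi$ forms at each isolated blowup point \cite{NSS}. To have global solutions for all masses and all $\tau$, one must therefore understand what happens after blowup.

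For $\tau=0$ this question has a well developed theory. Vel\'azquez \cite{V} derived formally a dynamics of point masses which move along the gradient of the attractant. Global measure-valued solutions were obtained as limits of regularized problems in \cite{P,DS,LSV}; see also \cite{CLW}. These constructions rest on the bound $|\frac d{dt}\int u\varphi|\le C\|\varphi\|_{C^2}$, which follows from the symmetry of the Green function. That argument fails for $\tau>0$, and we know of no published counterpart of this theory in the doubly parabolic case.

We keep \eqref{ch} and \eqref{ini}, and replace \eqref{pop} by the standard quasilinear equation
\be
u_t=\nabla\cdot\big((1+u)^\e\nabla u-u\nabla v\big),\qquad \e>0.\label{reg}
\ee
Its solutions $(u_\e,v_\e)$ are global. The following theorem is the main result of the paper.

\begin{thm}\label{main}
Let $\tau>0$ and let the data \eqref{ini} have arbitrary mass $M$. Every sequence $\e\to0$ has a subsequence along which, locally uniformly in $t\ge0$, $u_\e(t)\rightharpoonup u(t)$ as measures and $v_\e(t)\to v(t)$ in $L^1$. The limit $u\in\mathcal C_{\rm w}([0,\infty);\mathcal M(\T))$ has mass $M$, the pair $(u,v)$ satisfies \eqref{ch} in the sense of distributions, and it coincides with the classical solution as long as the latter exists. Moreover, the following holds.
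\begin{enumerate}
\item[(i)] The set $S=\{(x,t):u(t)(\{x\})\ge8\pi\}$ is closed. Outside $S$ the pair $(u,v)$ is a smooth solution of \eqref{pop}--\eqref{ch}. Thus $u(t)$ is an integrable function plus at most $M/8\pi$ atoms.
\item[(ii)] The atoms do not move: the projection of $S$ to $\T$ has zero length. In particular, every continuous curve $X(t)$ with $(X(t),t)\in S$ is constant.
\item[(iii)] There are $k\le M/8\pi$ half-lines $\{a_i\}\times[T_i,\infty)\subset S$ such that, for almost every $t$, each atom of $u(t)$ outside these half-lines has mass exactly $8\pi$.
\item[(iv)] Let $T>0$ and
\be
M+\|1/u_0\|_\infty+\|v_0\|_1+\|\Delta v_0\|_1\le K.\label{K}
\ee
If $\int(u_0\log u_0-u_0v_0+\frac12|\nabla v_0|^2)$ is smaller than a constant depending only on $\tau,T,K$, then $k\ge1$ and $\min T_i\le T$.
\end{enumerate}
\end{thm}

Data as in (iv) exist for each $M>8\pi$. Take for $u_0$ a positive constant plus a bump of mass $m>8\pi$ and width $\la$, and let $-\Delta v_0=u_0-M$, $\min v_0=0$. Then $K$ is independent of $\la$, and the energy equals $\frac{m(m-8\pi)}{4\pi}\log\la+O(1)$.

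\begin{rem}
We do not prove that the limit is independent of the subsequence, and we do not derive a law for the masses of the atoms. Nor do we exclude transient atoms of mass $8\pi$. We work on the torus in order to avoid conditions at infinity.
\end{rem}

The mechanism behind (ii) is friction. An aggregate of radius $\la$ drags a cloud of attractant whose resistance is of order $\tau\log(1/\la)$, much as a Ginzburg--Landau vortex does \cite{JS,BOS}. For large mass this observation is not sufficient. Several aggregates may collide, dissolve and form again, and such a group could conceivably travel although each member is slow. Therefore we follow the negative free energy rather than individual aggregates. A nonlocal corrector yields a transport identity for this energy (Lemma \ref{transport}). Energy of the largest possible order $1/\e$ stays where it was dissipated (Lemma \ref{heavy}). Moderate energy must grow quickly, since an aggregate absorbs mass from its surroundings (Lemma \ref{grow}). Together these facts show that unbounded dissipation near a point leaves a permanent atom there.

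\section{Preliminaries}

We regard functions on $\T$ as periodic functions on $\R^2$, and we omit the subscript $\e$. We fix $T>0$ and work on the time interval $[0,T+2]$. Constants $C,c>0$ depend on $\tau$, $T$ and the bound $K$ in \eqref{K}. The parameter $\e$ is always small, depending on the data. Put $m(x,r)=\int_{B_r(x)}u$ and $\Gamma=-\frac1{2\pi}\log|x|$. Define $P$ and $\Phi$ by
$$P'(u)=(1+u)^\e,\qquad \Phi''(u)=P'(u)/u,\qquad P(0)=\Phi(0)=\Phi'(1)=0,$$
and let
$$\psi=\Phi'(u)-v,\qquad J=u\nabla\psi=\nabla P(u)-u\nabla v,\qquad \dd=|J|^2/u+\tau v_t^2 .$$
Thus $u_t=\nabla\cdot J$. The local dissipation and the local free energy with reversed sign are
$$D(B)=\int_B\dd,\qquad H_\phi=-\int\phi\,\big(\Phi(u)-uv+\tfrac12|\nabla v|^2\big).$$
They satisfy
\begin{gather}
\frac d{dt}H_\phi=\int\phi\,\dd+\int(\psi J+v_t\nabla v)\cdot\nabla\phi,\label{en}\\
\Big|\frac d{dt}\int u\phi\Big|\le C\|\nabla\phi\|_\infty D(\operatorname{supp}\nabla\phi)^{1/2}.\label{move}
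\end{gather}
For compactly supported Lipschitz fields $\xi$ and densities $f$ we shall use
\be
\int P\,\nabla\cdot\xi+\int u\nabla v\cdot\xi=-\int J\cdot\xi,\qquad
\int f\,\xi\cdot\nabla\Gamma*f=-\frac1{4\pi}\iint f(x)f(y)k_\xi,\label{vir}
\ee
where $k_\xi(x,y)=(\xi(x)-\xi(y))\cdot(x-y)/|x-y|^2$.

Split the Duhamel integral for \eqref{ch} at the time lag $\sigma$. This writes $\nabla v$ as the sum of a term of size $C\sigma^{1/2}$ in $L^1$ and a term of size $C\sigma^{-1/2}$ in $L^\infty$. Hence $\nabla v$ is bounded in weak $L^2$, and $v$ in $BMO$. So, for $r\le1$,
\be
\|\nabla v\|_{2,\infty}+\int_{\T}e^{cv}\le C,\qquad
r^{-2}\!\int_{B_r}v+r^{-1}\!\int_{B_r}v|\nabla v|\le C\log\frac2r .\label{weak}
\ee

\begin{lem}\label{apriori}
The solution of \eqref{reg}, \eqref{ch}, \eqref{ini} exists on $[0,T+2]$ and, for some $p_1>0$,
$$\log u+v+\|\nabla v\|_2^2+\int_0^{T+2}D(\T)\,dt\le \frac C\e,\qquad 1\le P'(u)\le C,\qquad \int_{\T}u^{-p_1}\le C .$$
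Each of the four terms on the left of the first inequality is bounded above by $C/\e$.
\end{lem}

\begin{proof}
Local existence is standard. Let $A=a^{1/\e}$ and $z=(u-A)_+$. Then
$\frac12\frac d{dt}\|z\|_2^2+a\|\nabla z\|_2^2\le\int u^2|\Delta v|$.
By maximal regularity, the time integral of the right-hand side is at most $C\iint u^3+C(v_0)$. Also $\int u^3\le C\|\nabla z\|_2^2+CA^2$. For a large constant $a$ we get $\|u\|_2\le CA$. Hence $\|\nabla v\|_4\le CA$, and Moser's iteration gives $u\le A^C$. The same argument applies on any finite time interval, for each fixed $\e$. The Duhamel formula bounds $v$, and \eqref{en} with $\phi=1$ bounds the remaining two terms.

For the last estimate we use a functional of a type due to Winkler \cite{W}. With $b=\nabla\log u$, the derivative of $\int u^{-p}e^{-v}$ is at most
$$-\int u^{-p}e^{-v}\Big(p(p+1)P'|b|^2+p\big(P'-p-1+\tfrac1\tau\big)b\cdot\nabla v+\big(\tfrac1\tau-p\big)|\nabla v|^2\Big).$$
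This is nonpositive for small $p$. Now apply \eqref{weak} and H\"older's inequality.
\end{proof}

\begin{lem}\label{small}
There is $\mu_0\in(0,1)$ such that $m(x,r)\le\mu_0$ implies
$$\int_{B_{r/2}(x)}u^2\le Cr^{-2}m(x,r)+CD(B_r(x)).$$
\end{lem}

\begin{proof}
Take a cutoff $\chi$ in $B_r(x)$ and multiply the definition of $J$ by $\chi^2\nabla u/u$. Since
$$\int\chi^2\nabla u\cdot\nabla v=\int\chi^2u(u-\tau v_t)+\int P\Delta\chi^2+\int J\cdot\nabla\chi^2,$$
we obtain $\int\chi^2|\nabla u|^2/u\le C\int\chi^2u^2+C(r^{-2}m+D)$. The inequality $\|\chi u\|_2\le C\|\nabla(\chi u)\|_1$ gives $\int\chi^2u^2\le Cm\int\chi^2|\nabla u|^2/u+Cr^{-2}m^2$, and we absorb.
\end{proof}

Define $\la(x)$ by $m(x,\la(x))=\mu_0$. This function is $1$-Lipschitz and $\la\ge e^{-C/\e}$. Given a time and a disc $B_d$ with $d\le1$, put
$$\La=(100/d)^2+D(B_{8d}),\qquad \rho=\La^{-1/2},\qquad \bl=\min\{\la,\rho\},$$
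where all discs $B_{ad}$ are concentric. By Lemma \ref{small}, \eqref{weak} and elliptic regularity, for $x\in B_{5d}$,
\be
\bl(x)^2\int_{B_{\bl(x)/2}(x)}u^2+\int_{B_{\bl(x)/4}(x)}|\nabla v|^2\le C.\label{whit}
\ee

\begin{lem}\label{peak}
For each $\delta>0$ there are a large $\kappa$ and a small $c_\delta$ with the following property. Call $x\in B_{4d}$ a \emph{peak} if $\la(x)\le c_\delta\rho$ and $\la\ge\la(x)/2$ in $B_{\kappa\la(x)}(x)$. Then each peak satisfies
$$m(x,\kappa\la(x))\ge8\pi\la(x)^{-2\e}-\delta .$$
Each $x\in B_{7d/2}$ with $\la(x)\le c_\delta\rho$ is within $2\kappa\la(x)$ of a peak $x'$ with $\la(x')\le\la(x)$.
\end{lem}

\begin{proof}
The last assertion follows by passing repeatedly to a point where $\la$ is halved. For the first one, put $p=\la(x)^{-2\e}\le C$ and $R=\kappa/8$. Rescale so that $x=0$ and $\la(x)=1$. Then $D(B_{8R})\le c_\delta^2$ and $\|u\|_{L^2(B_{4R})}\le C$. The rescaled pressure satisfies $(p-\eta)u-\eta\le P\le Cu$, where $\eta>0$ is as small as we wish if $\e$ is small. In $B_{2R}$ we have $\nabla v=\nabla\Gamma*(u1_{B_{4R}})+b_1+b_2$. Here $b_1$ is generated by $\tau v_t1_{B_{4R}}$, so $\|b_1\|_2\le C_Rc_\delta$. The field $b_2$ is harmonic, so $|b_2|\le C/R+C_Rc_\delta$ by \eqref{weak}.

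Use \eqref{vir} with $\xi=a(|x|)x$ and $a=(1+|x|)^{-\alpha}\chi(|x|/R)$, where $\chi$ decreases from $1$ to $0$ on $[1,2]$. Since $a$ is nonincreasing, $k_\xi\le\frac12(a(x)+a(y))$. Also $\nabla\cdot\xi\ge(2-\alpha)a-CR^{-\alpha}$. Therefore
$$\Big((2-\alpha)p-\frac{m(0,4R)}{4\pi}\Big)\int ua\le CR^{-\alpha}+C_R(c_\delta+\eta).$$
As $\int ua\ge\mu_0/2$, it suffices to choose in turn $\alpha$ small, $R$ large, and $c_\delta,\eta$ small.
\end{proof}

\begin{lem}\label{regular}
Suppose that $\int_{B_{8r}}u\le8\pi-\delta$ for $t_0-2r^2\le t\le t_0$, and that $\int D(B_{8r})\,dt\le A$ over this interval. Then in $B_{r/4}\times[t_0-r^2,t_0]$
$$r^2u+r|\nabla v|+r^{3/2}[\nabla v(t)]_{C^{1/2}}\le C(\delta,A).$$
For fixed $r$, all derivatives are bounded in smaller cylinders, uniformly in $\e$.
\end{lem}

\begin{proof}
Rescale to $r=1$. By Lemma \ref{peak} with $\delta/2$ there are no peaks. So $\la\ge c\rho$ in $B_2$, and $\int_{B_1}u^2\le C\La$ by Lemma \ref{small}. Let $\chi$ be a cutoff in $B_1$ and test \eqref{reg} with $\chi^2u$. We use
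$$\int u\nabla v\cdot\nabla(\chi^2u)=\tfrac12\int\chi^2u^2(u-\tau v_t)+\int u\chi\nabla\chi\cdot(\nabla P-J).$$
For $y=\|\chi u\|_2^2$ this gives $y'+c\|\nabla(\chi u)\|_2^2\le C\int(\chi u)^2(u+|v_t|)+C\La$. By Ladyzhenskaya's inequality, $y'\le C\La(1+y)$. Both $y$ and $\La$ have bounded time integrals, so $y$ is bounded after a short time. Then $\nabla v$ is locally bounded in each $L^q$, $q<\infty$. The De Giorgi--Nash--Moser and Schauder estimates complete the proof.
\end{proof}

\section{Proof of the main result}

The proof has five parts. We describe the solution at a fixed time, derive the transport identity, treat large energy, treat moderate energy, and pass to the limit.

\subsection{The solution at a fixed time}

Fix $B_d$. Let $w=\Gamma*(\chi u)$, where $\chi$ is a cutoff equal to $1$ in $B_{6d}$ and supported in $B_{7d}$. The function $|w|$ obeys bounds like \eqref{weak}, and $h=v-w$ solves $\Delta h=\tau v_t$ in $B_{6d}$. Hence $\|\nabla^2h\|_{L^2(B_{5d})}\le C\La^{1/2}$. We use Trudinger's inequality and the bound $\|f\|_4^2\le C\|f\|_{2,\infty}\|\nabla f\|_2$ of \cite{MRR}. In $B_{5d}$ they give
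\be
\|\nabla h\|_4\le C\La^{1/4},\qquad \|\nabla h\|_q\le C(q\La)^{1/2},\qquad
\|\nabla h\|_2^2+\|h\|_\infty\le C\log\La .\label{h}
\ee
For the last two bounds, use weak $L^2$ at scales above $\rho$ and the $L^4$ bound below $\rho$. H\"older's inequality with $q=2\ell$ shows, for $U\subset B_{5d}$, that
\be
\int_Uu|\nabla h|^2\le C\ell\La\qquad\text{if }\|u\|_{L^2(U)}\le Ce^\ell,\ \ell\ge2.\label{hu}
\ee

The function $v$ is nearly radial about every point $x$. Namely, let $\bar v_r$ be its mean over $\partial B_r(x)$, and write $\partial_rv(x+r\omega)=-\frac{m(x,r)}{2\pi r}+E$. If $B_\rho(x),B_R(x)\subset B_{5d}$, then
\be
\int_0^\rho\!\!\oint|E|\,d\omega\,dr\le C,\qquad
\int_0^R\!\!\oint|v(x+r\omega)-\bar v_r|\,d\omega\,\frac{dr}r\le C\log\La .\label{rad}
\ee
Indeed, for the potential of a unit point mass both integrals over $(0,\infty)$ are finite and scale invariant. This takes care of $w$, and for $h$ we use \eqref{h} and weak $L^2$.

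We now select concentration points, as is customary for the Liouville equation \cite{LS}. Apply Lemma \ref{peak} with $\delta=1$. Choose successively peaks $X_i$ with the least possible $\la_i=\la(X_i)$, such that the discs $B_{\kappa\la_i}(X_i)$ are disjoint. We call them \emph{bubbles}. Their number is at most $C$, and in $B_{7d/2}$
\be
\bl(x)\asymp\min\{\rho,\ \min_i(\la_i+|x-X_i|)\}.\label{scale}
\ee
Put $\ell_i=\log(1/\la_i)$ and $s_i=2\e\ell_i\le C$. Let $\delta_i$ be the minimum of $\rho$ and the distances from $X_i$ to the other bubbles.

\begin{lem}\label{tail}
If $X_i\in B_{3d}$, $r=\bl(x)$ and $|x-X_i|\le Ar$, then
$$r\|u\|_{L^2(B_{r/4}(x))}\le C_A(\la_i/r+r^2\La).$$
\end{lem}

\begin{proof}
By \eqref{whit} we may assume $\la_i\ll r\ll\rho$. Take $X_i=0$ and $y=\sqrt u$. Along rays,
\be
2P'\,\partial_ry=y\,\partial_rv+J\cdot\omega/y .\label{ray}
\ee
For radii $r'\ge\kappa\la_i$ we have $m(0,r')\ge6\pi P'$ wherever $u\le\la_i^{-2}$. Hence
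$$\partial_ry\le\Big(-\frac3{2r'}+\tilde E\Big)y+\frac{|J|}y,\qquad \tilde E=|E|+\frac2{r'}1_{\{u>\la_i^{-2}\}}.$$
By \eqref{rad} and Chebyshev's inequality, $\int_{\la_i}^\rho\oint\tilde E\le C$. Start at a radius $r_0\asymp\la_i$ with $\oint u\le C\la_i^{-2}$. For half of the directions, each of $\la_i^2u(r_0\omega)$, $\int\tilde E\,dr'$ and $\La^{-1}\int|J|^2u^{-1}r'dr'$ is bounded. For these directions Gronwall's lemma gives $y\le\sigma:=C(\la_i/r^3+\La)^{1/2}$ at radii comparable to $r$.

There are boundedly many bubbles. So by \eqref{scale} some annulus of radius comparable to $r$ has $\bl\asymp r$, and it is joined to $x$ by a bounded chain of discs on which $\bl\asymp r$. We have $|\nabla\log(y+\sigma)|\le|\nabla v|+|J|/(\sigma y)$. By \eqref{whit} and $\sigma^2\ge\La$, this gradient is bounded in $L^2$ on the chain. The Poincar\'e and Trudinger inequalities now show that the mean of $y^4$ on each disc of the chain is at most $C\sigma^4$.
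\end{proof}

Since $t(1+\log^2t)\le C(t^{1/2}+t^2)$, the same discs satisfy
\be
\int_{B_{r/4}(x)}u\,(1+\log^2(r^2u))\le C_A(\la_i/r+r^2\La)^{1/2}.\label{logs}
\ee

\begin{lem}\label{mass}
Let $X_i\in B_{2d}$.
\begin{enumerate}
\item[(a)] For $\la_i\le r\le\delta_i/2$ we have $m(X_i,r)=8\pi e^{s_i}+O(\e+(\la_i/r)^{1/4}+r^2\La)$.
\item[(b)] Some bubble $X_k$ within $C\delta_i$ of $X_i$ satisfies $\delta_i^2\La\ell_k\ge c$. In particular, $\delta_i^2\ge c\e/\La$.
\item[(c)] If $\La\le1/\e$ and $\delta_i\le c\La^{-2}$, then $m(X_i,\delta_i/4)=8\pi+O(\e\ell_i+\delta_i^{3/2}\La)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $X_i=0$ and write $\la,\delta$ for $\la_i,\delta_i$. Let $\chi_R$ be a cutoff equal to $1$ in $B_R$ and supported in $B_{2R}$.

(a) We may assume $\la\ll\delta$. Use \eqref{vir} with $\xi=x\chi_R$, $R=(\la\delta)^{1/2}$, and put $m=m(0,R)$. By Lemma \ref{tail}, the cutoff region and the field of the exterior mass contribute $O((\la/\delta)^{1/2})$. So does $J$. The term with $h$ is at most $\|\nabla h\|_4\|u\xi\|_{4/3}\le C\La^{1/4}R^{1/2}$. Thus
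$$2\int_{B_R}P-\frac{m^2}{4\pi}=O((\la/\delta)^{1/4}).$$
Moreover, $|P/u-e^{s_i}|\le C\e(1+|\log(\la^2(1+u))|)$. Hence $\int_{B_R}P=me^{s_i}+O(\e)$ by \eqref{logs}. This determines $m$, and Lemma \ref{tail} compares $m$ with $m(0,r)$.

(b) We may assume $\delta\ll\rho$. Given a large $A$, there is $R\in[3\delta,C_A\delta]$ such that no bubble lies in $B_{A^2R}\setminus B_R$. Let $X_k$ have the least $\la_k$ in $B_R$, and put $m=m(0,AR)$. There are at least two bubbles in $B_R$, so $m\ge8\pi e^{s_k}+8\pi-2$. We have $\|u\|_{L^2(B_{2AR})}\le C/\la_k$, and Jensen's inequality gives $\int_{B_{AR}}P\le(1+C\e)me^{s_k}$. Now \eqref{vir} with $\xi=x\chi_{AR}$, Lemma \ref{tail} and \eqref{hu} yield
$$\frac m{4\pi}(m-8\pi e^{s_k})\le C\e+C/A+C_A\delta(\La\ell_k)^{1/2}.$$
The left-hand side is at least $1$, and (b) follows.

(c) If $\la\le\delta^{10}$, use (a). Otherwise the bubble from (b), which has $\la_k\le\delta^{10}$, differs from $X_i$. Apply Lemma \ref{tail} to $X_k$. It shows that $\la\ll\delta$ and that $B_{3\delta/4}\setminus B_{\delta/8}$ has mass at most $C\delta^2\La$. Since $\e\ell_i\le C\e\log(1/\e)$, part (a) gives $m(0,\delta/2)\le8.4\pi$. Integrate \eqref{ray} inwards, using $P'\ge1$. For half of the directions we get $y(r\omega)\le C(\delta/r)^{2.1}\La^{1/2}$. The last step of the proof of Lemma \ref{tail} extends this bound, in the mean, to whole annuli and to $B_\la$. Summing over dyadic $r\le\delta$,
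$$I:=\int_{B_{\delta/2}}u|x|^2\le C\sum_r\min\{r^2,\ \delta^{4.2}r^{-0.2}\La\}\le C\delta^{3.8}\La .$$
Use \eqref{vir} with $\xi=(x-\bar x)\chi_{\delta/4}$, where $\bar x$ is the centre of mass of $u$ in $B_{\delta/4}$. The field of the mass outside $B_{3\delta/4}$ has gradient $O(\delta^{-2})$. By the choice of $\bar x$ it contributes $O(I/\delta^2+\delta^2\La)$. The terms with $J$ and $h$ contribute $O((I\La\ell_i)^{1/2})$, by \eqref{hu}. Finally $\int P=(1+O(\e\ell_i))\int u$ over $B_{\delta/4}$, and (c) follows.
\end{proof}

The \emph{core} of $X_i$ consists of the points where $\la_i+|x-X_i|$ is smaller than the same quantity for any other bubble, and smaller than $(\la_i\rho^2)^{1/3}$. Let $m_i\ge\mu_0$ be its mass, and put
$$n_i=\int_{\la_i}^\rho\Big(\frac{m(X_i,r)}{4\pi}-2r^{-2\e}\Big)\frac{dr}r,\qquad \nu(s)=(s-1)e^s+1 .$$
Lemma \ref{mass}(a) gives
\be
\e n_i=\nu(s_i)+O(\e\log(1/\delta_i)),\qquad \e v(X_i)=2s_ie^{s_i}+O(\e\log(1/\delta_i)).\label{ni}
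\ee
Here we used the representation
\be
v(x)=\int_{\bl(x)}^\rho\frac{m(x,r)}{2\pi r}\,dr+O(\log\La),\label{rep}
\ee
which follows from \eqref{whit} and \eqref{h}. For $r\ge2\delta_i$ the disc $B_r(X_i)$ contains a second bubble, unless $\delta_i=\rho$. So $m(X_i,r)\ge8\pi e^{s_i}+8\pi-2$ in that range, and
\be
n_i\ge-C,\qquad \e\ell_i^2+\log(1/\delta_i)\le C(n_i+\log\La).\label{low}
\ee

A \emph{bump of size $r$} is a scalar or vector function supported in a disc of radius $2r$ inside $B_d$, whose derivatives of order $j\ge0$ are $O(r^{-j})$. For such a bump put $\LL=\log(\La/r)$. Let $\Xi$ be the maximum of $\LL$ and the numbers $\log(1/\delta_i)$ for the cores meeting that disc. By Lemma \ref{mass}(b),
\be
\Xi\le C\log\big(\La/(\e r)\big).\label{Xi}
\ee
Define $\theta_0$ on $[0,\infty)$ by $\theta_0(2se^s)=se^s+\nu(s)$, and let $\Theta_0(v)=\theta_0(\e v)/\e$. Since $2\theta_0'(2se^s)-1=s/(1+s)$, the function $q=2\Theta_0'-1$ satisfies
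\be
0\le q(v)\le\min\{1,\e v\}.\label{q}
\ee

\begin{lem}\label{energy}
In $B_d$, up to functions of norm $O(\log\La)$ in $L^2(u\,dx)$, we have $v=v(X_i)$ and $\frac12v-\Phi'(u)=n_i$ on the core of $X_i$, while $v=\Phi'(u)=0$ outside the cores. Consequently, for a bump $\phi$,
\be
H_\phi=\sum_im_in_i\phi(X_i)+O(\LL),\qquad \int_{\operatorname{supp}\phi}u\,|\psi+\Theta_0(v)|^2\le C\Xi^2.\label{H}
\ee
\end{lem}

\begin{proof}
Let $r=\bl(x)$. On the core of $X_i$, formula \eqref{rep} gives $|v(x)-v(X_i)|\le C\log(\La r/\la_i)$. Also $|\Phi'(u)-\Phi'(\la_i^{-2})|\le C|\log(\la_i^2u)|$ and $\Phi'(\la_i^{-2})=\int_{\la_i}^12t^{-1-2\e}dt+O(1)$. Sum \eqref{logs} over dyadic $r$, noting that $r^2\La\le C\la_i/r$ on the core. Outside the cores the term $r^2\La$ dominates in \eqref{logs}, and $v\le C\log(1/r)$. The sum of $(r^2\La)^{1/2}\log^2(1/r)$ over dyadic $r\le\rho$ is $O(\log^2\La)$. Where $\bl\asymp\rho$, Lemma \ref{small} gives $\int u^2\le C\La$, which suffices. This proves the first assertion, and with \eqref{ni} the second estimate in \eqref{H}.

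Write $|\nabla v|^2=\nabla(v+h)\cdot\nabla w+|\nabla h|^2$ and integrate by parts. By \eqref{h} we get $\int\phi|\nabla v|^2=\int\phi uv+O(\LL)$. Since $\Phi=u\Phi'-P$, it follows that $H_\phi=\int\phi u(\frac12v-\Phi'(u))+O(\LL)$. Finally $|n_i|\le C\ell_i$. So by Lemma \ref{tail}, replacing $\phi$ by $\phi(X_i)$ on the core costs $O(\LL)$.
\end{proof}

For bounded $f\ge0$ we have $f|\nabla v|^2\le2f\nabla v\cdot\nabla w+f|\nabla h|^2$. Hence, for a bump $\xi$,
\be
\int|\xi|^2f(v)|\nabla v|^2\le2\int|\xi|^2u\int_0^vf+C\|f\|_\infty\LL .\label{f}
\ee
Taking $f=q^2$ and using \eqref{q}, \eqref{low} and Lemma \ref{energy}, we get
\be
\int|\xi|^2q(v)^2|\nabla v|^2\le C\min\Big\{H_{|\xi|^2},\ \e^2\sup_{B_d}v^3\Big\}+C\LL .\label{flux}
\ee

\subsection{Transport of the energy}

The flux $\psi J$ in \eqref{en} is far too large to be estimated directly. The next lemma exchanges it for a term containing $v_t$, up to a time derivative.

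\begin{lem}\label{transport}
Let $\theta$ be smooth with $\theta(0)=0$, and put $\Theta(v)=\theta(\e v)/\e$. For a vector bump $\xi$ of size $r$, the function $G=\int\Theta(v)\nabla w\cdot\xi$ satisfies $|G|\le C_\theta r\log(2/r)$ and
\be
\int\Theta(v)J\cdot\xi=2\int\Theta'(v)v_t\nabla v\cdot\xi-2G'+O_\theta(\La^{1/2}\LL).\label{conv}
\ee
Consequently, for a bump $\phi$ of size $r$,
\be
H_\phi\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\big(\phi\,\dd-q(v)v_t\nabla v\cdot\nabla\phi\big)
+O\Big(\log\frac2r+\frac1r\int_{t_1}^{t_2}\La^{1/2}\,\Xi\,dt\Big).\label{tr}
\ee
\end{lem}

\begin{proof}
Since $\e v\le C$, the function $\Theta$ is uniformly Lipschitz, and the bound for $G$ follows as in \eqref{weak}. We have $\nabla^2\Gamma=-\frac12\delta_0\,{\rm Id}+\mathcal K$, where the even kernel $\mathcal K$ is homogeneous of degree $-2$ and has zero mean on circles. As $u_t=\nabla\cdot J$, in $B_d$
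$$\nabla w_t=-\tfrac12J+\mathcal K*(\chi J)+O(d^{-2}\La^{1/2}).$$
Therefore
$$G'=\int\Theta'(v)v_t\nabla w\cdot\xi-\frac12\int\Theta(v)J\cdot\xi+\int\chi J\cdot\mathcal K*(\Theta(v)\xi)+O(\La^{1/2}\LL).$$
We claim that $|\mathcal K*(\Theta(v)\xi)(x)|\le C\LL$ everywhere. If $x$ is at distance at least $2r$ from the supporting disc, this follows from \eqref{weak}. Otherwise only circles $\partial B_{r'}(x)$ with $r'\le6r$ matter. On each of them we subtract the constant $\Theta(\bar v_{r'})\xi(x)$. What remains is at most $C|v-\bar v_{r'}|+C\bar v_{r'}r'/r$, so the claim follows from \eqref{rad} and \eqref{weak}. Since $\|\chi J\|_1\le C\La^{1/2}$ and $\|\nabla h\|_2^2\le C\LL$, we obtain \eqref{conv}.

To get \eqref{tr}, replace $\psi$ by $-\Theta_0(v)$ in \eqref{en}, using \eqref{H}. Then apply \eqref{conv} with $\xi=r\nabla\phi$.
\end{proof}

\subsection{Energy of order $1/\e$ does not move}

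\begin{lem}\label{heavy}
For each smooth $\phi$, uniformly in $t\le T+1$ and over the translates of $\phi$,
$$\e H_\phi(t)=\e\int_0^t\!\!\int\phi\,\dd+o(1)\qquad\text{as }\e\to0 .$$
\end{lem}

\begin{proof}
We take $d=1$ and use a partition of unity. Then $\int\e\La\,dt\le C$. By \eqref{tr} and \eqref{Xi}, we must show that the integral of $\e q(v)v_t\nabla v\cdot\nabla\phi$ tends to $0$. Its integral in $x$ is at most $C(\e\La)^{1/2}$.

\emph{Step 1: short time windows.} Divide time into windows $[t_*,t_*+\e]$. Call a window typical if the mean of $\e\La$ over $[t_*,t_*+j\e]$ is at most $A$ for all integers $1\le j\le1/\e$. By the maximal inequality the other windows have total length at most $C/A$, so they contribute at most $CA^{-1/2}$. Thus it suffices to show that, along any sequence of typical windows, the mean flux over the window tends to $0$.

Take any centres $x_*=x_*(\e)$, and put $y=(x-x_*)/\e$, $\sigma=(t-t_*)/\e$. We test with smooth compactly supported functions of $y$, and we pass to subsequences freely. On bounded intervals of $\sigma\ge0$, the function $\e\La$ is bounded in $L^1(d\sigma)$. Let $\mu(\sigma)$ be the limit of the functionals $\phi\mapsto\e H_\phi$. Let $\PP[\theta]$ be the limit of the measures $\e\theta'(\e v)v_t\nabla v\,dx\,d\sigma$. By \eqref{f}, $\PP[\theta]$ depends continuously on $\theta'\in L^2$. By \eqref{tr}, the convergence to $\mu$ is locally uniform in $\sigma$, and
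$$\partial_\sigma\mu=\nabla\cdot\PP[2\theta_0-{\rm id}].$$
The source term has disappeared because $\e\int D\,dt\to0$ on these intervals.

\emph{Step 2: the limit consists of disjoint curves.} At times when $\La\le\e^{-10}$, formulas \eqref{H}, \eqref{ni} and Lemma \ref{mass} give
$$\e H_\phi=\sum_i8\pi e^{s_i}\nu(s_i)\phi(X_i)+o(1).$$
In the variable $y$ the bubbles are separated by at least $c(\e\La)^{-1/2}$. By Fatou's lemma, for a.e.\ $\sigma$ the measure $\mu(\sigma)\ge0$ has at most $C$ atoms and no other part. The least distance $\delta(\sigma)$ between the atoms satisfies $\delta^{-2}\in L^1_{\rm loc}$. By \eqref{flux}, $\PP[2\theta_0-{\rm id}]=-V\mu$ with $V\in L^2(\mu\,d\sigma)$ on bounded intervals.

The superposition principle \cite[Theorem 8.2.1]{AGS} says that such a solution of the continuity equation is a mixture of $H^1$ integral curves of $V$. Suppose that two of these curves agree at $\sigma_0$ and differ on an adjacent interval. Then $\delta^2\le C|\sigma-\sigma_0|$ there, which is impossible. Hence
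$$\mu(\sigma)=\sum_i8\pi e^{\bar s_i}\nu(\bar s_i)\,\delta_{Y_i(\sigma)},$$
with finitely many disjoint curves $Y_i$ and constants $\bar s_i>0$. By \eqref{f} and Lemma \ref{energy}, $\e|\nabla v|^2$ tends to $0$ in $L^1(dx\,d\sigma)$ on compact sets of $(y,\sigma)$ away from the curves. So each $\PP[\theta]$ is carried by the curves.

\emph{Step 3: the momentum.} We claim that $\PP[\theta]=0$ on $Y_i$ if $\theta$ vanishes near $\bar v_i=2\bar s_ie^{\bar s_i}$. Divide the time $t$ into intervals of length $\e^{7/4}$. Those on which the mean of $\e\La$ exceeds $A'$ contribute $O(A'^{-1/2})$. Each other interval contains a time with $\e\La\le A'$. At that time a disc $U$ about $Y_i$, of $y$-radius $cA'^{-1/2}$, contains exactly one bubble, and the mass of $U$ is $8\pi e^{\bar s_i}+o(1)$. By \eqref{move}, this mass remains within $o(\e)$ of the bubble during the whole interval.

Consider any time in the interval with $\La\le\e^{-10}$. The bubbles in $\frac12U$ then have total mass at most $8\pi e^{\bar s_i}+o(1)$, and $\sum m_k\,\e n_k=8\pi e^{\bar s_i}\nu(\bar s_i)+o(1)$. Since $\nu$ is increasing, one of them has $s_k\ge\bar s_i-o(1)$. By Lemma \ref{mass}(a) it carries all but $o(1)$ of the mass. So it is the only one, and $s_k=\bar s_i+o(1)$. Lemma \ref{energy} now gives $\int_{U/4}u\,\Theta(v)^2\le C\log^2(1/\e)$.

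Integrate \eqref{conv} in $t$ over these intervals, with $\xi$ supported in $\frac14U$ and independent of time on each of them. The left-hand side and the error term contribute $O(\e^{1/2}\log(1/\e))$ in total, while the times with $\La>\e^{-10}$ contribute $O(\e^4)$. The boundary terms $G$ contribute $O(\e^{-3/4}\cdot\e\log(1/\e))$. Letting $\e\to0$ and then $A'\to\infty$ proves the claim.

By continuity in $\theta$, the restriction of $\PP[\theta]$ to $Y_i$ depends only on $\theta(\bar v_i)$, and linearly. As $2\theta_0(\bar v_i)-\bar v_i=2\nu(\bar s_i)$, we conclude that
\be
\PP[{\rm id}]=-\sum_i\beta_i\dot Y_i\,\delta_{Y_i},\qquad \beta_i=8\pi\bar s_ie^{2\bar s_i}>0.\label{mom}
\ee

\emph{Step 4: there is at most one curve, and it is at rest.} Assume that there is a curve. Let $\varphi=(1+|y-y_0|^2)^{1/2}$ and $\xi=\chi_R\nabla\varphi$, with $R$ large. Consider a time with $\e\La\le A'$. Apply Lemma \ref{tail} to the bubble near $Y_1$. It shows that all but $o(1)$ of the mass in $\{|y|\le4R\}$ lies within $o(\e)$ of the bubbles. Modify $\xi$ in small fixed $y$-neighbourhoods of the bubbles to a field $\tilde\xi$ which equals $\xi(X_k)$ near each $X_k$. By \eqref{whit}, this changes $\int v_t\nabla v\cdot\xi$ by $O(\La^{1/2})$. By \eqref{ch} and \eqref{vir},
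$$\tau\int v_t\nabla v\cdot\tilde\xi=\int\Delta v\,\nabla v\cdot\tilde\xi-\int P\,\nabla\cdot\tilde\xi-\int J\cdot\tilde\xi .$$
The last two integrals are $o(1/\e)$. The first one is a quadratic form in $\nabla v$ with coefficients $\nabla\tilde\xi$. By \eqref{h}, replacing $v$ by $w$ in it costs $C\e^{-1}(\e^2\La)^{1/4}$. It then equals $\frac1{4\pi}\iint(\chi u)(\chi u)k_{\tilde\xi}$, in which no bubble interacts with itself.

In the variable $y$, the kernel $k_\xi$ is nonnegative on $B_R\times B_R$ by convexity, and it is at least $-C/R$ everywhere. The times with $\e\La>A'$ again contribute $O(A'^{-1/2})$. Let $\e\to0$, $A'\to\infty$ and $R\to\infty$. With \eqref{mom} we obtain
$$\frac d{d\sigma}\sum_i\beta_i\varphi(Y_i)\le-c\sum_{i\ne k}k_{\nabla\varphi}(Y_i,Y_k)\qquad\text{for }\sigma>0 .$$
Hence the curves remain in a bounded set. If there were two of them, strict convexity of $\varphi$ would bound the right-hand side above by a negative constant on $(0,\infty)$. This is absurd. So there is one curve, and the choice $y_0=Y_1(0)$ shows that it is constant. Thus the limit flux vanishes for every choice of the centres.

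\emph{Step 5: conclusion.} In the typical window choose a time with $\e\La\le A$. Group the bubbles present at that time into clusters of bounded $y$-diameter, whose mutual $y$-distances tend to infinity. Take cutoffs $\chi_l(y)$ around the clusters, with $1-\sum\chi_l=\zeta^2$. By Step 4 the flux weighted by $\chi_l$ tends to $0$, and $\e H_{\chi_l}$ is constant in the limit. So is $\e H_1$. Hence $\e H_{\zeta^2}\to0$ throughout the window, and the remaining flux tends to $0$ by \eqref{flux}.
\end{proof}

\subsection{Moderate energy grows}

Let $\phi_{x,r}$ be the translates and dilates of a fixed cutoff, with $0\le\phi_{x,r}\le1$, equal to $1$ in $B_{3r/2}(x)$ and supported in $B_{2r}(x)$. We say that $(x,t)$ is \emph{$N$-active} if
$$H_{\phi_{x,1/N}}(t)\ge N\qquad\text{or}\qquad\int_t^{t+N^{-10}}D(B_{1/N}(x))\,dt'\ge N .$$

\begin{lem}\label{grow}
There are $N_0$ and $c_0>0$, depending only on $\tau,T,K$, with the following property. If $N_0\le N\le\e^{-c_0}$ and $(x_0,t_0)$ is $N$-active, with $2N^{-10}\le t_0\le T+1$, then there is a $2N$-active point $(x,t)$ with $|x-x_0|\le100/N$ and $|t-t_0|\le2N^{-10}$.
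\end{lem}

\begin{proof}
Suppose not. Take $B_d=B_{10/N}(x_0)$ and consider the times $|t-t_0|\le2N^{-10}$. Then $\int\La\,dt\le CN$. By \eqref{H} and \eqref{low}, the bubbles in $B_{d/2}$ satisfy
\be
n_i+\e\ell_i^2+\log(1/\delta_i)\le C(N+\log\La).\label{ub}
\ee
Hence, for bumps of size $r$ in $B_{d/3}$, \eqref{tr} and \eqref{flux} give
\be
H_\phi\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\phi\,\dd+O\Big(\log\frac2r+\frac1r\int_{t_1}^{t_2}\La^{1/2}(N+\LL)\,dt\Big).\label{short}
\ee
For $\phi=\phi_{x_0,1/N}$ the error is $O(\log N)$. At some time before $t_0$ we have $\La\le CN^{11}$, so $H_\phi\ge-C\log N$ there. In both cases of the definition of an active point, it follows that $H_\phi\ge N/2$ on $[t_0+N^{-10},t_0+2N^{-10}]$. Choose a subinterval $I$ of length $N^{-11}$ with $\int_I\La\le C$. We shall show that a cluster of bubbles gains mass during $I$, although its mass is quantized.

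\emph{Step 1: a lower bound for $u$.} Let $z=\chi^ju^{-10}$, where $\chi$ is a cutoff in $B_{2d}$ equal to $1$ in $B_d$, and $j$ is large. Test \eqref{reg} with $\chi^{2j}u^{-21}$ and use $\Delta v\le\tau v_t$. For $Z=\|z\|_2^2$ we get
$$Z'+c\|\nabla z\|_2^2\le C\int|v_t|z^2+Cd^{-2}\int(1+|\nabla v|)\,z^{2-2/j}u^{-20/j}.$$
By \eqref{weak} and Lemma \ref{apriori}, the last integral is at most $C\|z\|_{12}^{2-2/j}$, and $\|z\|_{12}\le C\|\nabla z\|_2$. Interpolation with the bound for $\int u^{-p_1}$ gives $\|\nabla z\|_2^2\ge cZ^{1+c}$. So
$Z'+cZ^{1+c}\le C\La Z+N^C$, and $Z\le N^C$ on the second half of $I$. By H\"older's inequality, at these times
\be
\int_Eu\ge N^{-C}|E|^{21/20}\qquad\text{for all measurable }E\subset B_d.\label{pos}
\ee

\emph{Step 2: an isolated cluster.} By the maximal inequality, there is $t_*$ in the third quarter of $I$ such that $\La(t_*)$, and the means of $\La$ over all intervals $[t_*,t]\subset I$, are at most $\La_*=CN^{11}$. At time $t_*$ some bubble, which we place at the origin, has $n_i\ge cN$ and thus $\ell_i\ge cN$. There are boundedly many bubbles. So we can choose $R=N^{-a}$, with $a_0\le a\le Ca_0$, such that none of them lies in $\{R^2\le|x|\le R^{1/2}\}$. The constant $a_0$ is large compared with the exponents of $N$ which have occurred so far.

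Let $W=[t_*,t_*+R^{3/2}]$ and $R_1=R^{1.1}$. Then $\int_W\La^{1/2}\le R^{3/2}\La_*^{1/2}$. By Lemma \ref{tail} and \eqref{move}, the annulus $\{R^{1.3}\le|x|\le R^{0.7}\}$ has mass $o(1)$ throughout $W$, where $o(1)$ refers to $N\to\infty$. By \eqref{short}, a bump of size $R^{1.3}$ at the origin keeps $H_\phi\ge cN$ on $W$. Thus, at each time in $W$ with $\La\le R^{-4}$, there is a bubble with $\ell_i\ge cN$ within $2R^{1.3}$ of the origin. Lemma \ref{tail} yields
\be
\int_{R_1\le|x|\le2R_1}u\le CR_1^2\La\qquad\text{on }W,\label{neck}
\ee
this bound being trivial when $\La\ge R_1^{-2}$.

Consider annuli of radius $r\in[R_1,2R]$. At time $t_*$, in the sense of averages over them, $\nabla v=-\frac m{2\pi}\frac x{|x|^2}+o(1/r)$ with $m\ge8\pi-1$. Moreover, $\|v(t)-v(t_*)\|_{L^2(B_d)}\le CR^{3/2}\La_*^{1/2}=o(R_1)$ on $W$. Lemma \ref{regular} applies on these annuli after the first quarter of $W$. By interpolation we get there, pointwise,
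\be
x\cdot\nabla v\le-3.5,\qquad P(u)\le1.1u\qquad\text{for }R_1\le|x|\le2R .\label{drift}
\ee

\emph{Step 3: the cluster gains mass.} Let $\zeta$ be a smooth nondecreasing function of $|x|$. We take it equal to $0$ below $R_1$, to $c(|x|/R)^3$ on $[2R_1,R]$ and to $1$ beyond $2R$. We also require $\zeta''\le0$ beyond $R$, and $|\zeta''|\le CR_1R^{-3}$ on $[R_1,2R_1]$. For $\mathcal M=\int u(1-\zeta)$, estimates \eqref{pos}--\eqref{drift} give
$$\mathcal M'=-\int(P\Delta\zeta+u\nabla v\cdot\nabla\zeta)\ge cN^{-C}R^{0.1}-CR^{0.3}\La .$$
Choose $t_1$ in the second and $t_2$ in the last quarter of $W$, with $\La\le4\La_*$ at both times. Using also \eqref{move}, we obtain
\be
R^{1.7}\le\mathcal M(t_2)-\mathcal M(t_1)\le1 .\label{gain}
\ee

\emph{Step 4: quantization.} At the times $t_1$ and $t_2$ all bubbles in $B_{R^{0.7}/2}$ lie within $2R^{1.3}$ of the origin. If there is only one, apply Lemma \ref{mass}(a). If there are several, apply Lemma \ref{mass}(c) to each of them. Outside the discs $B_{\delta_i/4}(X_i)$ apply Lemma \ref{tail}, with the bubbles $X_k$ provided by Lemma \ref{mass}(b). By \eqref{ub}, $\e\ell_i\le C(\e N)^{1/2}$. In both cases
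$$\operatorname{dist}(\mathcal M,8\pi\mathbb Z)\le CR^{1.95}\La_*+C(\e N)^{1/2}\le R^{1.9},$$
provided that $c_0$ is small. This contradicts \eqref{gain}.
\end{proof}

Call a time \emph{good} if $D(\T)\le\e^{-20}$. The other times have measure at most $C\e^{19}$, and the integral of $D(\T)^{1/2}$ over them is at most $C\e^9$.

\begin{lem}\label{perm}
Let $\eta\in(0,1/100)$ and let $\e$ be small. Suppose that $(x_1,t_1)$ is $N$-active with $\e^{-c_0}\le N\le2\e^{-c_0}$. Then at each good time $t\in[t_1+\eta,T+1]$ there is $x\in B_{40\eta}(x_1)$ with $\la(x)\le\exp(-\e^{-1/2})$.
\end{lem}

\begin{proof}
Fix $t$ and define the nondecreasing function
$$Q(r)=\int_0^tD(B_r(x_1))\,dt'+\sup_{t'\le t,\ t'\ \rm good}\ \sup_{B_r(x_1)}\e v(\cdot,t')^2 .$$
We have $Q(r)\ge\e^{-c_0/2}$ for $r\ge\e^{c_0/2}$. This is clear if $(x_1,t_1)$ is active through its dissipation. Otherwise \eqref{en} and the crude bounds of Lemma \ref{apriori} give $H_{\phi_{x_1,1/N}}\ge N/2$ at the first good time from $t_1$ on. Then \eqref{H}, \eqref{ni} and \eqref{Xi} give $\e v(X_i)^2\ge cN$ for a nearby bubble.

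Let $\phi=\phi_{x_1,r}$ and $d=2r$, where $r\ge\e$. Put
$$\mathrm{Err}(r)=\log\frac1\e+\sup_{t'\le t}\Big|H_\phi(t')-\int_0^{t'}\!\!\int\phi\,\dd\Big| .$$
At good times, \eqref{scale}, \eqref{rep}, \eqref{low} and \eqref{H} give $\e v^2\le CH_\phi+C\log(1/\e)$ in $B_r(x_1)$. Therefore
\be
Q(r)\le CH_\phi(t)+C\,\mathrm{Err}(r).\label{QH}
\ee
By \eqref{tr}, \eqref{Xi} and \eqref{flux}, with $Q_*=Q(16r)\ge1$,
\be
\mathrm{Err}(r)\le Cr^{-2}Q_*^{1/2}\log\frac1\e+Cr^{-1}(\e Q_*)^{1/4}Q_* .\label{Err}
\ee

Let $\eta'>0$ be small compared with $\eta^4$. If $Q(16\eta)\ge\eta'/\e$, take $r=16\eta$. Then $\mathrm{Err}(r)=o(Q(r))$ by Lemma \ref{heavy}. Otherwise put $a=20/c_0$, and let $r$ be the first of the numbers $\eta,\eta/16,\dots$ for which $Q_*\le16^aQ(r)$. Then $Q_*\le(r/\eta)^a\eta'/\e$. The lower bound for $Q$ shows that such an $r$ exists and that $r\ge c\eta\e^{1/a}$. So \eqref{Err} gives $\mathrm{Err}(r)\le C(o(1)+\eta'^{1/4}/\eta)Q(r)$.

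In both cases \eqref{QH} yields $H_\phi(t)\ge c\e^{-c_0/2}$. By \eqref{H}, \eqref{ni} and \eqref{Xi}, some bubble in the support of $\phi$ has $\e\ell_i^2\ge1$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
We restore the subscript $\e$. Since $P'\to1$ smoothly on bounded sets, $(u_\e,v_\e)$ converges to the classical solution on compact subintervals of its lifespan. Pass to a subsequence such that, for each $N=2^j$, the sets of $N$-active points converge locally in the Hausdorff sense to a set $\Sigma_N$, possibly empty. Put
$$\Sigma=\bigcap_{N'}\overline{\bigcup_{N\ge N'}\Sigma_N}.$$
This set is closed and contains no points with small $t$. Each point outside $\Sigma$ has a neighbourhood in which the dissipation is bounded, and $H_{\phi_{x,1/N}}\le N$ for some $N$, uniformly in small $\e$.

Let $(a,t_0)\in\Sigma$ with $t_0<T$, and let $\eta,\delta>0$. Start from an $N$-active point near $(a,t_0)$ with $N$ large. Iterate Lemma \ref{grow} until the level exceeds $\e^{-c_0}$; the total displacement is $O(1/N)$. Then apply Lemmas \ref{perm} and \ref{peak}. For all small $\e$ we obtain
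\be
\int_{B_\eta(a)}u_\e(t)\ge8\pi-\delta\qquad\text{at all good times }t\in[t_0+\eta,T].\label{conc}
\ee
As $T$ is arbitrary, the projection of $\Sigma$ to $\T$ consists of $k\le M/8\pi$ points $a_i$. Let $T_i$ be the least time with $(a_i,T_i)\in\Sigma$.

Smooth functions which are constant near each $a_i$ are dense in $C(\T)$. For such a function $\varphi$, the integrals $\int u_\e\varphi$ are equicontinuous in time by \eqref{move}. The Arzel\`a--Ascoli theorem gives a subsequence converging to a weakly continuous $u$ of mass $M$. The Duhamel formula gives the convergence of $v_\e$ and equation \eqref{ch}.

\emph{Proof of (i).} The set $S$ is closed by weak continuity. By \eqref{conc} it contains the half-lines $\{a_i\}\times[T_i,\infty)$, and hence $\Sigma$. Near a point outside $S$ the dissipation is bounded and the local mass is at most $8\pi-\delta$. Lemma \ref{regular} gives smooth convergence there.

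\emph{Proof of (iii).} Consider a small cylinder disjoint from the half-lines. By Fatou's lemma, for a.e.\ $t$ the local quantity $\La$ is bounded along a subsequence. Then \eqref{H} and \eqref{low} give $\delta_i\ge c$ and $\e\ell_i^2\le C$, so $s_i\to0$. By \eqref{scale} and \eqref{whit}, an atom of $u(t)$ is the limit of a single bubble with $\la_i\to0$. Its mass is $8\pi$ by Lemma \ref{mass}(a).

\emph{Proof of (ii).} Outside the half-lines, $v_t$ is locally square integrable. It suffices to treat the part $S'$ of $S$ in a small compact cylinder there. All norms below are taken in a slightly larger cylinder. Put
$$f_r(x,t)=-\int v\,\Delta\phi_{x,r}=\int\phi_{x,r}\,du(t)-\tau\int v_t\,\phi_{x,r}.$$
By \eqref{weak}, $|f_r|\le C$. The second expression gives $\|f_r\|_1\le Cr^2$, so $\|f_r\|_2\le Cr$. The function $\partial_tf_r$ is the convolution of $v_t$ with a rescaled kernel of mean zero. Hence $\|\partial_tf_r\|_2\to0$ as $r\to0$.

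Let $(x_0,t_0)\in S'$ and $|x-x_0|\le r$. By \eqref{move}, $\int\phi_{x,r}\,du\ge4\pi$ on $[t_0,t_0+cr^2]$, with $c$ depending on the local bound for the dissipation. The mean of $\int v_t\phi_{x,r}$ over this interval tends to $0$ uniformly as $r\to0$. So $\sup_tf_r(x,t)\ge1$. Thus the $r$-neighbourhood of the projection of $S'$ has area at most
$$\int\sup_tf_r^2\,dx\le C\|f_r\|_2^2+C\|f_r\|_2\|\partial_tf_r\|_2=o(r).$$
This means that the projection has zero length. A connected set of zero length is a point.

\emph{Proof of (iv).} The function $H_1$ is nondecreasing, and $\int_{\T}H_{\phi_{x,1/N}}\,dx=cN^{-2}H_1$. Fix a dyadic $N\ge N_0$ with $10N^{-10}\le T$. If the initial free energy is below $-CN^3$, then for all small $\e$ there is an $N$-active point at time $T/2$. By Lemma \ref{grow}, there are active points of all higher levels at times between $0$ and $T$. Hence $\Sigma$ meets $\T\times[0,T]$.
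\end{proof}

\end{document}
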